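\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,mathtools,esint,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\nrm}{\lVert}{\rVert}
\allowdisplaybreaks

\begin{document}
\title{Pointwise domination and tent space estimates for singular operators}
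\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auscher, Hou, Lorist and Ros\'en that local boundedness and mixed-norm off-diagonal decay imply boundedness on weighted tent spaces with Whitney averages. The operator is dominated pointwise by a sum of pieces, each of which sends one dyadic strip of the half-space to one other strip. A single comparison principle bounds all the pieces, and the hypotheses of the theorem make the resulting geometric series converge. The proof covers all $0<p,q\le\infty$ and starts from the definition of the norms. Apart from the inequalities of H\"older and Minkowski, it uses only the scalar Hardy--Littlewood maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage from local and off-diagonal bounds for an operator on the half-space $\R^{1+n}_+$ to bounds on the tent spaces of \cite{CMS85} and on their weighted, Whitney-averaged versions $T^{p,q,r}_\beta$. Results of this kind were proved for maximal regularity operators in \cite{AMP12}, and for singular integrals with operator-valued kernels in \cite{AKMP12,AH25}. Operators acting on each horizontal slice were handled by weighted extrapolation in \cite{APr17,MP23}, and causal Calder\'on--Zygmund operators by sparse domination in \cite{HR23}. Recently, Auscher, Hou, Lorist and Ros\'en introduced a class of subadditive \emph{singular operators}, for which no kernel is required. Their main result \cite[Theorem~4.11]{AHLR26} says that such an operator, of order $\kappa$ and decay $M$, is bounded from $T^{p,q,r}_\beta$ to $T^{p,q,r}_{\beta+\kappa}$ if
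\begin{equation}\label{eq:conditions}
 \beta>\beta_-,\qquad \beta<\beta_+,\qquad M>\beta_--\beta_+,
\end{equation}
where $\beta_\pm$ are explicit. Causal operators do not need the second condition, and anti-causal ones do not need the first.

The proof in \cite{AHLR26}, which is the only one we know of, goes by duality. The form $\int|Tf||g|$ is dominated by a local term and three series of forms built from Hardy-type model operators. A second domination, for $\int|Tf|^\nu|g|$, serves the quasi-Banach range. The model operators are then estimated on tent spaces, for $p<\infty$ and for $p=\infty$. The argument relies on the K\"othe duality and the change of Whitney parameters from \cite{Hua16}, the dyadic characterization from \cite{Haa26}, and the vector-valued maximal inequality of \cite{FS71}.

Our purpose is to prove the same theorem without forms or Hardy operators, and without quoting any of these results. We cut both the input and the output of $T$ into dyadic horizontal strips. An interaction over a horizontal distance $2^k$ then starts in a strip at height about $2^{(k-a)m}$ and ends in a strip at height about $2^{(k-b)m}$, where $a,b\ge0$ and $m$ is the homogeneity. Collecting the interactions with the same $(a,b)$ gives $|Tf|\le\sum_{a,b}T_{a,b}f$. We show that, for every $\varepsilon>0$,
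\begin{equation}\label{eq:pieces}
\begin{gathered}
 \nrm{T_{a,b}f}_{T^{p,q,r}_{\beta+\kappa}}\lesssim 2^{-m\phi(a,b)+m\varepsilon(a+b)}\,\nrm{f}_{T^{p,q,r}_\beta},\\
 \phi(a,b):=a(\beta-\beta_-)+b(\beta_+-\beta)+M\min\{a,b\}.
\end{gathered}
\end{equation}
The three conditions \eqref{eq:conditions} say exactly that $\phi$ is positive at $(1,0)$, $(0,1)$ and $(1,1)$, and this is what is needed to sum the series.

Off-diagonal estimates control only averages of $T_{a,b}f$ over wide, thin rectangles, and not its values. This is the natural reason to move the averaging onto a test function $g$. The observation that lets us avoid doing so is Lemma~\ref{lem:comparison}: a bound for averages by averages passes directly to $L^p(\ell^q)$-norms, once a single maximal function is inserted as a weight.

\medskip

Several ingredients have antecedents. The annuli $3\widehat Q\setminus3Q$ and the dyadic strips appear in \cite[Section~3]{AHLR26}. The chain of inequalities \eqref{eq:chain} appears in the proof of \cite[Lemma~4.6]{AHLR26}, and our count of scales at $p=\infty$ parallels that in \cite[Proposition~4.9]{AHLR26}. Sorting interactions by relative scale is familiar from almost diagonal matrices \cite{FJ90} and dyadic shifts \cite{Hyt12}. The choice of weights in Lemma~\ref{lem:comparison} is the classical one from the proof of Rubio de Francia's extrapolation theorem, see \cite{GC83}. For $p<\infty$, that lemma is a close relative of the inequalities in \cite{FS71}, \cite[Lemma~2.1]{GK01} and \cite[Section~4]{CMN19}. We also note that, according to \cite[Section~4.2]{AHLR26}, an early version of that paper used extrapolation to bound the model operators when $q=r$.

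\medskip

Section~\ref{sec:singular} recalls the class of operators, and Section~\ref{sec:domination} contains the domination. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:tent}. Section~\ref{sec:Z} records that the same proof gives the corresponding estimate on $Z$-spaces. Our notation, mostly that of \cite{AHLR26}, is as follows.
\begin{itemize}
\item We fix $n\ge1$, $m\in[1,\infty)$ and $0<c\le1/(16\sqrt n)$. Points of $\R^{1+n}_+=(0,\infty)\times\R^n$ are written $(t,x)$. Functions in $L^\infty_c(\R^{1+n}_+)$ have compact support in this open set.
\item We put $[p,q]:=\frac1p-\frac1q$ for $p,q\in(0,\infty]$. Sums and integrals with an infinite exponent are read as (essential) suprema.
\item $\cD_k$ is the set of standard dyadic cubes in $\R^n$ of side length $2^k$. The parent of $Q$ is $\widehat Q$, and $\lambda Q$ is the concentric dilate. The intervals $I_k:=(2^{(k-1)m},2^{km}]$, $k\in\Z$, partition $(0,\infty)$.
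\item A \emph{rectangle} is a product $\bE=E_t\times E_x$ of a bounded interval in $(0,\infty)$ and an axis-parallel cube in $\R^n$.
\item We write $\ip{f}_{u,E}:=(\fint_E|f|^u)^{1/u}$. For $\bu=(u_t,u_x)$, the norm of $L^{u_t}_tL^{u_x}_x$ is $\nrm{\cdot}_{\bu}$, and
\[
 \ip{f}_{\bu,\bE}:=|E_t|^{-1/u_t}|E_x|^{-1/u_x}\nrm{f\ind_{\bE}}_{\bu}.
\]
By H\"older's inequality, these averages are non-decreasing in each exponent.
\item We set $\cM_\sigma h(x):=\sup_{R\ni x}\ip{h}_{\sigma,R}$, with $R$ ranging over axis-parallel cubes. The Hardy--Littlewood theorem \cite[Chapter~I, Theorem~1]{Ste70}, applied to $|h|^\sigma$, states that
\begin{equation}\label{eq:HL}
 \nrm{\cM_\sigma h}_{L^\theta(\R^n)}\lesssim\nrm{h}_{L^\theta(\R^n)},\qquad 0<\sigma<\theta\le\infty.
\end{equation}
\item The letters $a,b$ denote non-negative integers. Implicit constants never depend on $a$, $b$, or on the functions, cubes and scales involved.
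\end{itemize}

\section{Singular operators}\label{sec:singular}

We recall \cite[Definitions~2.1 and~3.5]{AHLR26}, allowing exponents below $1$ since this costs nothing. To two rectangles $\bE,\bF$ we attach the numbers
\begin{gather*}
 \ell_t:=\sup(E_t\cup F_t),\qquad D_t:=\diam(E_t\cup F_t),\qquad d_t:=d(E_t,F_t),\\
 \ell_x:=\diam(E_x\cup F_x),\qquad d_x:=d(E_x,F_x).
\end{gather*}

\begin{definition}[Singular operators]\label{def:SO}
Let $r\in(0,\infty]$, $\bu,\bv\in(0,\infty]^2$ and $\kappa,M\in\R$. Let $T$ map $L^\infty_c(\R^{1+n}_+)$ to measurable functions, with $|T(f+g)|\le|Tf|+|Tg|$ almost everywhere. Then $T$ is a \emph{singular operator of type} $(\kappa,m,r,\bu,\bv,M)$ if the following bounds hold uniformly in $f$ and in the rectangles $\bE,\bF$.
\begin{enumerate}[(i)]
\item\label{it:1} If $\bE=\bF$, $c\ell_x\le\ell_t^{1/m}\le\ell_x$ and $\inf E_t\ge c^m\ell_t$, then
\[
 \nrm{\ind_{\bE}T(f\ind_{\bE})}_{(r,r)}\lesssim(\inf E_t)^\kappa\,\nrm{f\ind_{\bE}}_{(r,r)}.
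\]
\item\label{it:2} If $c\ell_x\le\ell_t^{1/m}\le\ell_x$ and $d_t\ge c^m\ell_t$, then
\[
 \nrm{\ind_{\bF}T(f\ind_{\bE})}_{\bv}\lesssim d_t^{\,\kappa-[u_t,v_t]-\frac nm[u_x,v_x]}\,\nrm{f\ind_{\bE}}_{\bu}.
\]
\item\label{it:3} If $\ell_t^{1/m}\le\ell_x$, $d_t\ge c^m\ell_t$ and $d_x\ge c\ell_x$, then
\[
 \nrm{\ind_{\bF}T(f\ind_{\bE})}_{\bv}\lesssim d_x^{\,m\kappa-m[u_t,v_t]-n[u_x,v_x]}\,(D_t/d_x^m)^M\,\nrm{f\ind_{\bE}}_{\bu}.
\]
\item\label{it:4} If $\ell_t^{1/m}\le\ell_x$ and $d_x\ge c\ell_x$, then
\[
 \nrm{\ind_{\bF}T(f\ind_{\bE})}_{(r,v_x)}\lesssim d_x^{\,m\kappa-n[u_x,v_x]}\,(D_t/d_x^m)^{M+[u_t,v_t]}\,\nrm{f\ind_{\bE}}_{(r,u_x)}.
\]
\end{enumerate}
The operator is \emph{causal} if $T(f\ind_{\bE})$ always vanishes for $t<\inf E_t$, and \emph{anti-causal} if it always vanishes for $t>\sup E_t$.
\end{definition}

\section{Pointwise domination of singular operators}\label{sec:domination}

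In this section $T$ is a singular operator of type $(\kappa,m,r,\bu,\bv,M)$ with $u_t,u_x\le r\le v_t,v_x$, and $f\in L^\infty_c(\R^{1+n}_+)$. For a dyadic cube $Q$, let $A_0(Q):=3\widehat Q$, and let $A_s(Q):=3\widehat Q\setminus3Q$ for $s\ge1$. Define
\[
 T_{a,b}f:=\sum_{k\in\Z}\ \sum_{Q\in\cD_k}\ind_{I_{k-b}\times Q}\sum_{\substack{P\in\cD_k\\ P\subseteq A_{\min\{a,b\}}(Q)}}\bigl|T(f\ind_{I_{k-a}\times P})\bigr|.
\]
The rectangles $I_{k-b}\times Q$ are pairwise disjoint. The inner sum runs over at most $6^n$ cubes, all contained in $7Q$.

\begin{prop}\label{prop:domination}
We have $|Tf|\le\sum_{a,b\ge0}T_{a,b}f$ almost everywhere. The terms with $b>a$ vanish if $T$ is causal, and those with $a>b$ vanish if $T$ is anti-causal.
\end{prop}

\begin{proof}
Fix $j\in\Z$ and $Q_j\in\cD_j$, and let $Q_k\in\cD_k$, $k\ge j$, be the cubes containing $Q_j$. The cubes $3Q_k$ increase to $\R^n$. So for each $i\in\Z$, the sets $A_{k-\max\{i,j\}}(Q_k)$ with $k\ge\max\{i,j\}$ partition $\R^n$. Each is a union of cubes from $\cD_k$, and therefore
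\[
 f=\sum_{i\in\Z}\ \sum_{k\ge\max\{i,j\}}\ \sum_{\substack{P\in\cD_k\\ P\subseteq A_{k-\max\{i,j\}}(Q_k)}}f\ind_{I_i\times P}.
\]
Only finitely many terms are non-zero, because $f$ has compact support. Subadditivity and the substitution $(a,b)=(k-i,k-j)$ give the inequality on $I_j\times Q_j$, and these sets cover the half-space. The last assertion holds because $I_{k-b}$ lies below $I_{k-a}$ if $b>a$, and above it if $a>b$.
\end{proof}

On these pieces, the four conditions of Definition~\ref{def:SO} merge into one inequality.

\begin{lemma}\label{lem:block}
Let $\omega_{a,b}:=2^{-m(M\min\{a,b\}+a/u_t-b/v_t)}$. If $\max\{a,b\}\ge2$, then
\begin{equation}\label{eq:block}
 \ip{T_{a,b}f}_{(r,v_x),\,I_{k-b}\times Q}\lesssim2^{km\kappa}\,\omega_{a,b}\,\ip{f}_{(r,u_x),\,I_{k-a}\times7Q},\qquad k\in\Z,\ Q\in\cD_k.
\end{equation}
For the four pairs with $a,b\le1$, the same holds with $u_x$ and $v_x$ replaced by $r$.
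\end{lemma}

\begin{proof}
Let $s:=\min\{a,b\}$. It suffices to treat one cube $P\in\cD_k$ with $P\subseteq A_s(Q)$. For $\bE:=I_{k-a}\times P$ and $\bF:=I_{k-b}\times Q$ we have
\[
 \ell_t=2^{(k-s)m}\eqsim D_t,\qquad \sqrt n\,2^k\le\ell_x\le4\sqrt n\,2^k.
\]
In particular $\ell_t^{1/m}\le\ell_x$. If $P\not\subseteq3Q$, then $c\ell_x\le2^k\le d_x\lesssim2^k$. If $P\subseteq3Q$, then $s=0$ and hence $c\ell_x\le\ell_t^{1/m}$.

Suppose first that $|a-b|\ge2$. Then $\ell_t\ge d_t\ge(2^{-m}-4^{-m})\ell_t\ge c^m\ell_t$. So \ref{it:2} applies if $P\subseteq3Q$, and \ref{it:3} applies otherwise. Both give
\[
 \nrm{\ind_{\bF}T(f\ind_{\bE})}_{\bv}\lesssim2^{k(m\kappa-m[u_t,v_t]-n[u_x,v_x])}\,2^{-smM}\,\nrm{f\ind_{\bE}}_{\bu}.
\]
As $|E_t|\eqsim2^{(k-a)m}$ and $|F_t|\eqsim2^{(k-b)m}$, this reads $\ip{T(f\ind_{\bE})}_{\bv,\bF}\lesssim2^{km\kappa}\omega_{a,b}\ip{f}_{\bu,\bE}$. By monotonicity of averages, we may replace $u_t$ and $v_t$ by $r$ in the two averages.

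Suppose next that $|a-b|\le1$, so that $\omega_{a,b}\eqsim2^{-sm(M+[u_t,v_t])}$ and $|E_t|\eqsim|F_t|$. If $P\not\subseteq3Q$, then \ref{it:4} reads
\[
 \ip{T(f\ind_{\bE})}_{(r,v_x),\bF}\lesssim2^{km\kappa}\,\omega_{a,b}\,\ip{f}_{(r,u_x),\bE},
\]
and this implies the same bound with $r$ in place of $u_x$ and $v_x$. If $P\subseteq3Q$, then $a,b\le1$. In this case the rectangle $(I_{k-1}\cup I_k)\times3Q$ contains $\bE\cup\bF$ and is admissible in \ref{it:1}. Applying \ref{it:1} on it to the function $f\ind_{\bE}$ gives $\ip{T(f\ind_{\bE})}_{r,\bF}\lesssim2^{km\kappa}\ip{f}_{r,\bE}$.
\end{proof}

\section{Boundedness on tent spaces}\label{sec:tent}

We first define the norms and bound them by norms of sequences. We then show that an inequality of the shape \eqref{eq:block} implies a tent space estimate, and finally we sum over $a$ and $b$. Throughout, $p,q,r\in(0,\infty]$.

\subsection{Tent spaces and step functions}

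Let $W_rf(t,x):=\ip{f}_{r,\,(2^{-m}t,t)\times B(x,t^{1/m})}$. For $\beta\in\R$, the tent space quasi-norms are
\begin{align*}
 \nrm{f}_{T^{p,q,r}_\beta}&:=\Bigl\|\Bigl(\int_0^\infty\bigl(t^{-\beta}W_rf(t,\cdot)\bigr)^q\dd t\Bigr)^{1/q}\Bigr\|_{L^p(\R^n)},\qquad p<\infty,\\
 \nrm{f}_{T^{\infty,q,r}_\beta}&:=\sup_{(\tau,y)\in\R^{1+n}_+}\Bigl(\int_0^\tau\fint_{B(y,\tau^{1/m})}\bigl(t^{-\beta}W_rf(t,x)\bigr)^q\dd x\dd t\Bigr)^{1/q}.
\end{align*}
The first variable is comparable to $t$ on the region defining $W_rf(t,x)$, so
\begin{equation}\label{eq:weight}
 \nrm{f}_{T^{p,q,r}_\beta}\eqsim\nrm{t^{1/q-\beta}f}_{T^{p,q,r}_{1/q}}.
\end{equation}
This lets us work with $\beta=1/q$, where the measure in $t$ is $\mathrm{d}t/t$. Also, for $\nu:=\min\{1,p,q,r\}$ and $g_i\ge0$, the bound $(\sum_ig_i)^\nu\le\sum_ig_i^\nu$ and Minkowski's inequality with the exponents $r/\nu$, $q/\nu$, $p/\nu$ give
\begin{equation}\label{eq:triangle}
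 \Bigl\|\sum_ig_i\Bigr\|_{T^{p,q,r}_\beta}^\nu\le\sum_i\nrm{g_i}_{T^{p,q,r}_\beta}^\nu.
\end{equation}

For a sequence $F=(F_j)_{j\in\Z}$ of non-negative measurable functions on $\R^n$, put $S_F:=(\sum_jF_j^q)^{1/q}$ and
\[
 \nrm{F}_{p,q}:=\nrm{S_F}_{L^p}\quad(p<\infty),\qquad
 \nrm{F}_{\infty,q}:=\sup_{l\in\Z}\ \sup_{R\in\cD_l}\Bigl(\sum_{j\le l}\fint_RF_j^q\Bigr)^{1/q}.
\]
To a measurable $f$ on $\R^{1+n}_+$ we associate the step functions
\[
 f_j:=\sum_{P\in\cD_{j-n}}\ip{f}_{r,I_j\times P}\,\ind_P,\qquad
 f_j^*:=\sum_{z\in\Z^n,\ |z|_\infty\le2^{n+1}}f_j(\,\cdot+2^{j-n}z).
\]
The next lemma is a weak form of the dyadic characterization in \cite{Haa26}. As it has different sequences on its two sides, it needs only inclusions of sets.

\begin{lemma}\label{lem:step}
We have $\nrm{(f_j)}_{p,q}\lesssim\nrm{f}_{T^{p,q,r}_{1/q}}\lesssim\nrm{(f_j^*)}_{p,q}$.
\end{lemma}

\begin{proof}
Let $t\in I_j$ and $x\in P\in\cD_{j-n}$. Then $I_j\subseteq(2^{-m}t,2^mt)$, and $P\subseteq B(x,t^{1/m})$ since $\diam P\le2^{j-1}$. In the other direction, $(2^{-m}t,t)\subseteq I_{j-1}\cup I_j$, and for $i\in\{j-1,j\}$ the cubes contributing to $f_i^*(x)$ cover $B(x,2^{i+1})\supseteq B(x,t^{1/m})$. All the regions involved have measure comparable to $2^{j(m+n)}$. Hence
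\begin{equation}\label{eq:step}
 f_j(x)\lesssim W_rf(t,x)+W_rf(2^mt,x),\qquad W_rf(t,x)\lesssim f^*_{j-1}(x)+f^*_j(x).
\end{equation}
For $p<\infty$, take the norm in $L^q(I_j,\mathrm{d}t/t)$, then in $\ell^q$, then in $L^p$.

For $p=\infty$, sum only over $j\le l$. The first inequality follows since, for $y\in R\in\cD_l$, the box $(0,2^{(l+1)m})\times R$ lies in $(0,\tau)\times B(y,\tau^{1/m})$ with $\tau^{1/m}=\sqrt n\,2^{l+1}$. The second follows since, for $\tau\in I_l$, the ball $B(y,\tau^{1/m})$ has measure comparable to $2^{ln}$ and meets at most $3^n$ cubes of $\cD_l$.
\end{proof}

\subsection{A comparison principle}

We begin with sequences.

\begin{lemma}\label{lem:comparison}
Let $0<u<\min\{p,q\}$, and let $v>\max\{p,q\}$ or $v=\infty$. Suppose that
\[
 \ip{G_{k-b}}_{v,Q}\le\ip{F_{k-a}}_{u,11Q},\qquad k\in\Z,\ Q\in\cD_k.
\]
Then $\nrm{G}_{p,q}\lesssim(1+b)^{1/q}\,\nrm{F}_{p,q}$.
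\end{lemma}

\begin{proof}
By homogeneity we may assume that $\nrm{F}_{p,q}=1$. In each case we use that the cubes $11Q$, $Q\in\cD_k$, have bounded overlap.

\emph{Case $q\le p<\infty$.} Let $1/\theta:=[q,p]$ and $1/\sigma:=[q,v]$, so that $\sigma<\theta$. Take $h\ge0$ with $\nrm{h}_{L^\theta}=1$, and put $H:=\cM_\sigma h$. Since $\ip{h}_{\sigma,Q}\lesssim H$ on $11Q$, H\"older's inequality gives
\[
 \ip{G_{k-b}h}_{q,Q}\le\ip{G_{k-b}}_{v,Q}\ip{h}_{\sigma,Q}\le\ip{F_{k-a}}_{q,11Q}\ip{h}_{\sigma,Q}\lesssim\ip{F_{k-a}H}_{q,11Q}.
\]
Multiply the $q$-th powers by $|Q|$ and sum over $Q$ and $k$. By \eqref{eq:HL},
\[
 \nrm{S_Gh}_{L^q}\lesssim\nrm{S_FH}_{L^q}\le\nrm{S_F}_{L^p}\nrm{H}_{L^\theta}\lesssim1.
\]
The supremum of the left-hand side over $h$ is $\nrm{S_G}_{L^p}$.

\emph{Case $p<q\le\infty$.} Let $1/\theta:=[p,q]$ and $1/\sigma:=[u,q]$, so that again $\sigma<\theta$. Take $h:=S_F^{p/\theta}$ and $H:=\cM_\sigma h$. With the convention $0/0=0$, we have $\nrm{h}_{L^\theta}=1$ and $\nrm{S_F/h}_{L^q}=1$. Since $\ip{h}_{\sigma,11Q}\le H$ on $Q$, H\"older's inequality gives
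\[
 \ip{G_{k-b}}_{q,Q}\le\ip{F_{k-a}}_{u,11Q}\le\ip{F_{k-a}/h}_{q,11Q}\,\inf_QH.
\]
Thus $\ip{G_{k-b}/H}_{q,Q}\le\ip{F_{k-a}/h}_{q,11Q}$. Summing as before and using \eqref{eq:HL},
\[
 \nrm{S_G}_{L^p}\le\nrm{S_G/H}_{L^q}\nrm{H}_{L^\theta}\lesssim\nrm{S_F/h}_{L^q}\nrm{h}_{L^\theta}=1.
\]

\emph{Case $p=\infty$.} Now $v=\infty$, and almost everywhere on $Q\in\cD_k$ we have
\[
 G_{k-b}\le\ip{F_{k-a}}_{q,11Q}\le1,
\]
because $11Q$ is a union of cubes from $\cD_k$ and $k-a\le k$. This settles $q=\infty$. For $q<\infty$ and $R\in\cD_l$, we use the bound $1$ when $l<k\le l+b$. When $k\le l$, we sum the first bound over the cubes $Q\subseteq R$. This gives
\[
 \sum_{k\le l+b}\fint_RG_{k-b}^q\lesssim b+\sum_{k\le l}\fint_{11R}F_{k-a}^q\le b+1.\qedhere
\]
\end{proof}

For step functions, the restrictions on $u$ and $v$ can be removed, at a cost measured by
\[
 \gamma_-(u):=\tfrac nm\bigl[\min\{p,q,u\},u\bigr],\qquad
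 \gamma_+(v):=\tfrac nm\bigl[v,\max\{p,q,v\}\bigr].
\]

\begin{prop}\label{prop:comparison}
Let $0<u\le r\le v\le\infty$ and $\varepsilon>0$. Suppose that $f,g$ are measurable on $\R^{1+n}_+$ and
\[
 \ip{g}_{(r,v),\,I_{k-b}\times Q}\le\ip{f}_{(r,u),\,I_{k-a}\times7Q},\qquad k\in\Z,\ Q\in\cD_k.
\]
Then
\[
 \nrm{g}_{T^{p,q,r}_{1/q}}\lesssim2^{m(a\gamma_-(u)+b\gamma_+(v))+m\varepsilon(a+b)}\,\nrm{f}_{T^{p,q,r}_{1/q}}.
\]
\end{prop}

\begin{proof}
Choose $0<\tilde u<\min\{p,q,u\}$ and $\tilde v>\max\{p,q,v\}$, with $\tilde v=\infty$ if this maximum is infinite, such that
\[
 \tfrac nm[\tilde u,u]\le\gamma_-(u)+\tfrac\varepsilon2,\qquad \tfrac nm[v,\tilde v]\le\gamma_+(v)+\tfrac\varepsilon2.
\]
Let $Q\in\cD_k$ and split $7Q$ into $N\eqsim2^{an}$ cubes $P\in\cD_{k-a-n}$. We use in turn H\"older's inequality on each $P$, Minkowski's inequality in $L^{r/u}$, and the inclusion $\ell^{\tilde u}\subseteq\ell^u$:
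\begin{equation}\label{eq:chain}
\begin{aligned}
 \ip{f}_{(r,u),\,I_{k-a}\times7Q}
 &\le\Bigl(\fint_{I_{k-a}}\Bigl(\frac1N\sum_P\ip{f(t,\cdot)}_{r,P}^u\Bigr)^{r/u}\dd t\Bigr)^{1/r}\\
 &\le\Bigl(\frac1N\sum_P\ip{f}^u_{r,I_{k-a}\times P}\Bigr)^{1/u}
 \le N^{[\tilde u,u]}\,\ip{f_{k-a}}_{\tilde u,7Q}.
\end{aligned}
\end{equation}
With $\tilde v\ge v\ge r$ in place of $\tilde u\le u\le r$, each of the three inequalities is reversed. Splitting $Q$ into cubes from $\cD_{k-b-n}$, we thus get
\[
 \ip{g}_{(r,v),\,I_{k-b}\times Q}\gtrsim2^{-bn[v,\tilde v]}\,\ip{g_{k-b}}_{\tilde v,Q}.
\]
Hence $\ip{g_{k-b}}_{\tilde v,Q}\lesssim K\ip{f_{k-a}}_{\tilde u,7Q}$, where $K:=2^{an[\tilde u,u]+bn[v,\tilde v]}$.

The function $g^*_{k-b}$ is a sum of boundedly many translates of $g_{k-b}$, by at most $2^{k+1}$ in each coordinate. Moreover, $7Q'\subseteq11Q$ for each $Q'\in\cD_k$ contained in $5Q$. It follows that
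\[
 \ip{g^*_{k-b}}_{\tilde v,Q}\lesssim\ip{g_{k-b}}_{\tilde v,5Q}\lesssim K\ip{f_{k-a}}_{\tilde u,11Q}.
\]
Lemma~\ref{lem:comparison} gives $\nrm{(g_j^*)}_{p,q}\lesssim(1+b)^{1/q}K\nrm{(f_j)}_{p,q}$, and Lemma~\ref{lem:step} finishes the proof.
\end{proof}

\subsection{The main estimate}

The following is \cite[Theorem~4.11]{AHLR26}, where it is stated for $1<r<\infty$ and $u_t,u_x\ge1$.

\begin{theorem}\label{thm:main}
Let $T$ be a singular operator of type $(\kappa,m,r,\bu,\bv,M)$ with
\[
 \max\{u_t,u_x\}\le r\le\min\{v_t,v_x\}.
\]
Let $p,q\in(0,\infty]$ and $\beta\in\R$ satisfy
\begin{align}
 M&>-[u_t,v_t]+\tfrac nm\bigl[\min\{p,q,u_x\},u_x\bigr]+\tfrac nm\bigl[v_x,\max\{p,q,v_x\}\bigr]+\kappa,\tag{d}\label{eq:d}\\
 \beta&>\beta_-:=-[u_t,q]+\tfrac nm\bigl[\min\{p,q,u_x\},u_x\bigr],\tag{l}\label{eq:l}\\
 \beta&<\beta_+:=[q,v_t]-\tfrac nm\bigl[v_x,\max\{p,q,v_x\}\bigr]-\kappa.\tag{u}\label{eq:u}
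\end{align}
Then
\[
 \nrm{Tf}_{T^{p,q,r}_{\beta+\kappa}}\lesssim\nrm{f}_{T^{p,q,r}_\beta},\qquad f\in L^\infty_c(\R^{1+n}_+).
\]
Condition \eqref{eq:u} is not needed for causal $T$, and condition \eqref{eq:l} is not needed for anti-causal $T$.
\end{theorem}

\begin{proof}
Put $\alpha:=\beta-1/q$, and let $\max\{a,b\}\ge2$. Since $t\eqsim2^{jm}$ on $I_j$, Lemma~\ref{lem:block} gives, for all $k\in\Z$ and $Q\in\cD_k$,
\[
 \ip{t^{-\alpha-\kappa}T_{a,b}f}_{(r,v_x),\,I_{k-b}\times Q}\lesssim\omega_{a,b}\,2^{m(b(\alpha+\kappa)-a\alpha)}\,\ip{t^{-\alpha}f}_{(r,u_x),\,I_{k-a}\times7Q}.
\]
Apply Proposition~\ref{prop:comparison} and \eqref{eq:weight}. In view of the identities
\[
 \tfrac1{u_t}+\alpha-\gamma_-(u_x)=\beta-\beta_-,\qquad
 -\tfrac1{v_t}-\alpha-\kappa-\gamma_+(v_x)=\beta_+-\beta,
\]
the result is \eqref{eq:pieces}. For $a,b\le1$ we argue in the same way, with $u=v=r$ in Proposition~\ref{prop:comparison}. All factors depending on $a,b$ are then comparable to $1$, so \eqref{eq:pieces} holds again.

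Now write the exponent in \eqref{eq:pieces} as
\[
 \phi(a,b)=(M+\beta_+-\beta_-)\min\{a,b\}+(\beta-\beta_-)\max\{a-b,0\}+(\beta_+-\beta)\max\{b-a,0\}.
\]
The three coefficients are positive by \eqref{eq:d}, \eqref{eq:l} and \eqref{eq:u}, respectively. By Proposition~\ref{prop:domination}, only pairs with $b\le a$ occur if $T$ is causal, and for these the third term is zero. Likewise, the second term is zero if $T$ is anti-causal. In every case there is thus an $\eta>0$ such that $\phi(a,b)\ge2\eta\max\{a,b\}\ge\eta(a+b)$ for all pairs that occur. Take $\varepsilon=\eta/2$. Then Proposition~\ref{prop:domination}, \eqref{eq:triangle} and \eqref{eq:pieces} yield
\[
 \nrm{Tf}^\nu_{T^{p,q,r}_{\beta+\kappa}}\lesssim\sum_{a,b\ge0}2^{-\nu m\eta(a+b)/2}\,\nrm{f}^\nu_{T^{p,q,r}_\beta}\lesssim\nrm{f}^\nu_{T^{p,q,r}_\beta}.\qedhere
\]
\end{proof}

\section{Boundedness on \texorpdfstring{$Z$}{Z}-spaces}\label{sec:Z}

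Taking the norm in $x$ first defines $\nrm{f}_{Z^{p,q,r}_\beta}:=\nrm{t^{-\beta}W_rf}_{L^q_tL^p_x}$. Our argument also recovers the a priori estimate in \cite[Theorem~7.4]{AHLR26}.

\begin{theorem}
Theorem~\ref{thm:main} remains true for the spaces $Z^{p,q,r}_\beta$, with $q$ deleted from the minima and maxima in \eqref{eq:d}, \eqref{eq:l} and \eqref{eq:u}.
\end{theorem}

\begin{proof}
Replace $\nrm{F}_{p,q}$ by $(\sum_j\nrm{F_j}_{L^p}^q)^{1/q}$. Then \eqref{eq:weight} and \eqref{eq:triangle} hold for the same reasons as before, and Lemma~\ref{lem:step} follows from \eqref{eq:step}. Lemma~\ref{lem:comparison} now holds whenever $u\le p\le v$. Indeed, its hypothesis gives $\ip{G_{k-b}}_{p,Q}\le\ip{F_{k-a}}_{p,11Q}$, and summing over $Q\in\cD_k$ gives $\nrm{G_{k-b}}_{L^p}\lesssim\nrm{F_{k-a}}_{L^p}$. We may therefore take $\tilde u=\min\{p,u\}$ and $\tilde v=\max\{p,v\}$ in the proof of Proposition~\ref{prop:comparison}, which deletes $q$ from $\gamma_\pm$. The proof of Theorem~\ref{thm:main} is unchanged.
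\end{proof}

\subsection*{AI disclosure}
The argument and the text of this note were produced by Claude, an AI model.

\end{document}
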